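# A short proof that type III treeings come from free groups of every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poulin proved that an ergodic, nonamenable, treeable equivalence relation of type III is generated by a free action of $\mathbf F_d$ with no vanishing ends, for every $2\le d\le\infty$. His proof rests on Tserunyan's ergodic hyperfinite subgraph theorem. We give a short proof from textbook facts. It needs no ergodic subgraph and no type III subgraph, and it does not use ergodicity at all.

## 1. Introduction

Let $X$ be a standard Borel space with a nonzero $\sigma$-finite measure $\mu$. Let $G$ be a locally countable acyclic Borel graph on $X$, and let $E$ be its connectedness relation. We assume that $E$ is *measure-class-preserving*: the $E$-saturation of a null set is null. The Radon–Nikodym cocycle $w:E\to(0,\infty)$ satisfies $w(z,y)w(y,x)=w(z,x)$ and
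$$\mu(gA)=\int_A w(gx,x)\,d\mu(x)$$
for every Borel injection $g:A\to X$ whose graph lies in $E$.

Deleting an edge of a tree splits its vertex set into two *half-trees*. An end of a tree on $[x]_E$ is *vanishing* if $w(y,x)\to0$ as $y$ tends to that end, the basic neighbourhoods of the end being the half-trees that contain it. Call a set $N\subseteq[x]_E$ *unbounded* if $\sup_{y\in N}w(y,x)=\infty$. This does not depend on the choice of $x$ in the class. If every half-tree is unbounded, then no end is vanishing.

**Theorem.** *Assume that*

* **(H1)** *$E$ has no nonzero $\sigma$-finite invariant measure absolutely continuous with respect to $\mu$;*
* **(H2)** *$E$ is not hyperfinite on any non-null invariant Borel set.*

*Then for every $d\in\{2,3,\dots,\infty\}$ there is a free Borel action of $\mathbf F_d$ on $X$ such that, for almost every $x$, the orbit of $x$ is $[x]_E$ and every half-tree of its Schreier graph is unbounded. In particular, almost every component of the Schreier graph has no vanishing ends.*

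For ergodic $E$, (H1) says that $E$ is of type III, and (H2) follows from nonamenability. So this contains the main theorem of Poulin [P, Theorems 1.1 and 4.1].

### Previous work

Without the condition on ends, the result follows from Jackson–Kechris–Louveau [JKL, Theorem 3.17]. The role of nonvanishing ends was identified by Tserunyan and Tucker-Drob [TT].

The only proof of the full ergodic statement that I know is Poulin's, which also gives unbounded half-trees. It starts from Tserunyan's theorem that every ergodic measure-class-preserving graph has an ergodic hyperfinite subgraph, the main result of the long paper [Ts]. It enlarges this subgraph to a proper ergodic type III subgraph. It then uses the comparison theorem of Hopf [Ho] and Dang-Ngoc-Nghiem [D] to slide the remaining edges into place, one generator at a time. Poulin notes that he uses "the full strength" of [Ts]; see [P, Remark 4.2]. The later construction of homogeneous treeings in [GPTTW] also relies on [Ts].

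### What is new

The contribution is the proof, which removes the deep input [Ts]. The observation is that it suffices to slide edges along one transformation with no absolutely continuous *finite* invariant measure, and that a generic perturbation produces such a transformation. There are three steps.

1. Any *maximal* hyperfinite subgraph gives a free action of $\mathbf Z*\mathbf Z/2=\langle T,\sigma\rangle$ with unbounded half-trees.
2. Replacing $T$ by $T\sigma$ on a generic set makes room for infinitely many disjoint copies of $X$ along the $T$-orbits. This comes from the mean ergodic theorem.
3. One slide along $T$ turns $\sigma$ into $d-1$ free generators.

Several ingredients have a history. Edge sliding is used in [Hj, MT, P], and Step 3 is a version of Poulin's slide. Lemma 2 is a form of Hopf's theorem [Ho], proved here in the manner of Hajian–Kakutani [HK]. The averaging operator in Step 2 is the one from the random ergodic theorem [Ka]. Wróbel [W] applies Baire category to a space of edge slides for a different problem, in the measure-preserving setting.

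## 2. Tools

We freely discard $E$-invariant null Borel sets, and return to them in the last paragraph of the proof. Fix a probability measure $\nu$ equivalent to $\mu$. The word "unbounded" always refers to $\mu$.

We use the Luzin–Novikov and Feldman–Moore theorems, the Baire category theorem, and the following standard facts.

* **Hyperfiniteness.** The union of an increasing sequence of hyperfinite relations is hyperfinite off a null set. The pullback of a hyperfinite relation by a countable-to-one Borel map is hyperfinite. A hyperfinite relation is the orbit relation of a single Borel automorphism. See [KM, §6] and [DJK, §5].
* **Colouring.** A Borel graph of bounded degree has a proper Borel colouring with finitely many colours [KST, §4].
* **Schröder–Bernstein.** Given Borel injections $f:A\to B$ and $g:B\to A$, there is a Borel bijection $A\to B$ agreeing at each point with $f$ or $g^{-1}$.
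* **Mean ergodic theorem.** If a linear contraction $P$ of a Hilbert space has no nonzero fixed vector, then $\frac1N\sum_{n=1}^NP^n\to0$ strongly.

### Two consequences of (H1)

Let $Y\subseteq X$ and $h:Y\to[0,\infty)$ be Borel. The measure $h\mu$ is $E|_Y$-invariant exactly when, off a null set,
$$h(x)=w(y,x)\,h(y)\qquad\text{for all $E$-related }x,y\in Y.\tag{1}$$

**(A)** *No restriction $E|_Y$ has a nonzero finite invariant measure $\ll\mu$.* Indeed, formula (1) would extend its density to the saturation of $Y$, contradicting (H1).

**(B)** *Almost every $E$-class is unbounded.* Indeed, on the union of the bounded classes, $h(x)=\sup_{z\in[x]_E}w(z,x)$ is positive, finite and satisfies (1). We discard this union.

### Sliding

The Schreier graph of a family of Borel automorphisms has one edge from $x$ to $gx$ for each point $x$ and each member $g$ of the family. The exception is that a fixed-point-free involution, always called $\sigma$, contributes just one edge for each pair $\{x,\sigma x\}$. An action of $\mathbf F_d$, or of $\mathbf Z*\mathbf Z/2=\langle T,\sigma\rangle$, is free exactly when this multigraph is a forest.

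Call a graph on $X$ **good** if it is a forest, its components are the $E$-classes, and all its half-trees are unbounded. Call $(T,\sigma)$ a **good pair** if its Schreier graph is good.

**Lemma 1.** *Let $F$ be a spanning subgraph of a good graph. Move each endpoint of each edge outside $F$ to any vertex in the same $F$-component. If afterwards every vertex lies on an edge outside $F$, then the new graph is good.*

*Proof.* Contracting the components of $F$ gives the same forest before and after the move. So the new graph is a forest with the same components, and each edge outside $F$ determines the same two half-trees as before. For an edge $\{x,y\}$ of $F$, the half-tree containing $y$ contains the far side of any edge at $y$ outside $F$. So it is unbounded too. ∎

### Making room

Let $g$ be a nonsingular Borel automorphism of a standard finite measure space $(Y,\nu)$. Define $g'$ by $\nu(gA)=\int_Ag'\,d\nu$, and put
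$$U_g\xi=\sqrt{g'}\cdot(\xi\circ g),\qquad \rho(g)=\langle U_g1,1\rangle=\int\sqrt{g'}\,d\nu .$$
The operators $U_g$ are isometries of real $L^2(\nu)$, and $U_{gh}=U_hU_g$. If $U_g\xi=\xi$, then $\xi^2\nu$ is a finite $g$-invariant measure.

**Lemma 2.** *Let $\Gamma$ be a countable group of nonsingular Borel automorphisms of $(Y,\nu)$.*

1. *If $\Gamma$ has no nonzero finite invariant measure $\ll\nu$, then $\inf_{g\in\Gamma}\rho(g)=0$.*
2. *If $\inf_{g\in\Gamma}\rho(g)=0$, then, off a null set, there is a Borel injection $j:Y\times\mathbf N\to Y$ with $j(y,n)\in\Gamma y$.*

*Proof.* (1) The unique vector of least norm in the closed convex hull of $\{U_g1:g\in\Gamma\}$ is fixed by $\Gamma$, so it is $0$. Hence the numbers $\langle U_g1,1\rangle$ have no positive lower bound.

(2) For $A=\{g'\le1\}$ we have
$$\nu(Y\setminus A)+\nu(gA)=\int\min(1,g')\,d\nu\le\rho(g).$$
By absolute continuity, we can therefore choose $g_n\in\Gamma$ and Borel sets $A_n$ recursively so that
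$$\nu(Y\setminus A_n)+\sum_{k<n}\nu(g_k^{-1}g_nA_n)<2^{-n}.$$
Put $C_k=A_k\setminus\bigcup_{n>k}g_k^{-1}g_nA_n$. The sets $g_kC_k$ are pairwise disjoint. By Borel–Cantelli, for almost every $y$ there is a least $k(y)$ such that $y\in C_k$ for all $k\ge k(y)$. Set $j(y,n)=g_{k(y)+n}\,y$. ∎

## 3. Proof of the theorem

### Step 1. There is a good pair

View $G$ as a symmetric set of directed edges, with source map $s(x,y)=x$ and reversal $\sigma(x,y)=(y,x)$. Call a set $D$ of edges null if $s(D)$ is null. These are the null sets of a finite measure $m$ on $G$: partition $G$ into Borel sets $G_n$ on which $s$ is injective, and put $m(D)=\sum_n2^{-n}\nu(s(D\cap G_n))$.

Choose an increasing sequence of Borel subgraphs $H_n$, each hyperfinite off a null set, with $m(H_{n+1})$ within $2^{-n}$ of the supremum over all such subgraphs containing $H_n$. After discarding a null set, $H=\bigcup_nH_n$ is hyperfinite. It is maximal with this property, up to null sets. Write $E_H$ for its connectedness relation on $X$.

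Let $\Omega=G\setminus H$. As $G$ is acyclic, each edge of $\Omega$ joins two different $H$-components. By (H2) we may assume that every $G$-component contains an edge of $\Omega$. Then some edge of $\Omega$ starts in each $H$-component.

The pullback of $E_H$ by $s:\Omega\to X$ is hyperfinite, so it is generated by a Borel automorphism $T$ of $\Omega$. Thus a $T$-orbit is the set of all edges leaving one $H$-component.

**Claim.** *A Borel set $W$ that meets each $T$-orbit at most once is null.*

*Proof.* Suppose $W$ is not null. For $e\in W$, let $f(e)$ be the edge of $W$ that starts in the $H$-component where $e$ ends, if there is one. Then $f(e)\ne e$. So if $(V_n)$ is a countable base for a compatible Polish topology on $\Omega$, the sets $(W\cap V_n)\setminus f^{-1}(V_n)$ cover $W$. Replace $W$ by a non-null one. Now no edge of $W$ ends in an $H$-component where an edge of $W$ starts.

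Define $r(x)$ to be the terminal vertex of the edge of $W$ leaving the $H$-component of $x$, if there is such an edge, and put $r(x)=x$ otherwise. Two points are connected in $H\cup W\cup\sigma W$ exactly when their images under $r$ are connected in $H$. Since $r$ is Borel and countable-to-one, this larger graph is hyperfinite. That contradicts maximality. ∎

Apply the Claim to the least points of the finite $T$-orbits, in some Borel linear order. This lets us assume that all $T$-orbits are infinite, so the $T$-edges form lines. Contracting these lines in the Schreier graph of $(T,\sigma)$ gives the same forest as contracting the $H$-components in $G$. Hence this Schreier graph is a forest on $\Omega$, with one tree for each $G$-component.

Next we move the action to $X$. The set $Y=s(\Omega)$ meets every $G$-component. Luzin–Novikov gives Borel injections of $X$ and of $\Omega$ into $Y\times\mathbf N$, and of $Y$ into each of $X$ and $\Omega$. By (A), Feldman–Moore and Lemma 2, $Y\times\mathbf N$ injects into $Y$. All these maps can be taken to preserve the underlying $G$-component. So Schröder–Bernstein gives a Borel bijection $\Omega\to X$ that preserves $G$-components, and hence null sets.

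Transport $T$ and $\sigma$ along this bijection. Their Schreier graph is now a forest on $X$ whose components are the $E$-classes, and the Claim still holds.

It remains to check the half-trees. Let $N(x)$ be the half-tree containing $x$ obtained by deleting $\{x,\sigma x\}$. If $x\neq y$ lie in one $T$-orbit, then $N(x)\cup N(y)=[x]_E$. By (B), at most one of $N(x)$ and $N(y)$ is bounded. So the Borel set $\{x:N(x)\text{ is bounded}\}$ is null by the Claim, and we discard its saturation. Every half-tree contains some $N(x)$. Thus $(T,\sigma)$ is a good pair.

### Step 2. There is a good pair with $\inf_n\rho(T^n)=0$

Let $(T,\sigma)$ be any good pair. For a $\sigma$-invariant Borel set $B$, define a Borel automorphism
$$T_Bx=\begin{cases}T\sigma x,&x\in B,\\ Tx,&x\notin B.\end{cases}$$
This replaces the edge $\{y,Ty\}$ by $\{\sigma y,Ty\}$ for each $y\in B$. By Lemma 1, with $F$ the set of $\sigma$-edges, $(T_B,\sigma)$ is a good pair.

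The $\sigma$-invariant Borel sets, modulo null sets, form a complete metric space under $\nu(B\triangle C)$. The isometry $U_{T_B}=1_BU_{T\sigma}+1_{X\setminus B}U_T$ depends strongly continuously on $B$, and so do its powers. Hence the sets
$$O_\varepsilon=\{B:\rho(T_B^{\,n})<\varepsilon\text{ for some }n\ge1\}$$
are open. It suffices to prove that they are dense. Baire's theorem then gives $B\in\bigcap_kO_{1/k}$, and $(T_B,\sigma)$ is the required pair.

Since $(T_C)_B=T_{C\triangle B}$ and the good pair was arbitrary, we need only approximate the empty set. So it is enough, given $0<\delta<1$, to find $B$ and $n\geq 1$ with
$$\nu(B)+\rho(T_B^{\,n})<2\delta.\tag{2}$$

Consider the contraction
$$P=(1-\delta)U_T+\delta U_{T\sigma}.$$
If $P\xi=\xi$, strict convexity of the norm gives $U_T\xi=U_{T\sigma}\xi=\xi$. As $T$ and $T\sigma$ generate $E$, the measure $\xi^2\nu$ is then $E$-invariant, so $\xi=0$ by (H1). The mean ergodic theorem therefore gives $n\ge1$ with $\langle P^n1,1\rangle<\delta$. Equivalently,
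$$\mathbb E\,\rho(g_n\cdots g_1)<\delta,$$
where the $g_k$ are independent, equal to $T\sigma$ with probability $\delta$ and to $T$ otherwise.

We imitate this random walk with a random set $B$. Take a finite Borel colouring of the pairs $\{x,\sigma x\}$ in which distinct pairs within distance $2n$ in the Schreier graph get different colours. Select each colour independently with probability $\delta$. Let $B$ be the union of the pairs whose colour is selected.

Fix $x$ and a sequence $(t_1,\dots,t_n)\in\{T,T\sigma\}^n$. Put $x_0=x$ and $x_k=t_kx_{k-1}$. A nonempty product of the $t_k$ has positive exponent sum in $T$, so it is neither $1$ nor $\sigma$. By freeness, $x_0,\dots,x_{n-1}$ lie in distinct pairs, and these pairs have distinct colours. So the events $x_k\in B$, for $0\le k<n$, are independent. The probability that $T_B$, started at $x$, makes the moves $t_1,\dots,t_n$ is therefore the probability that $(g_1,\dots,g_n)=(t_1,\dots,t_n)$.

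Thus $T_B^{\,n}x$ and $g_n\cdots g_1x$ have the same distribution for every $x$. For an automorphism $g$ with graph in $E$, the derivative $g'(x)$ is the value of the Radon–Nikodym cocycle of $\nu$ at $(gx,x)$. Integrating its square root over $x$ gives
$$\mathbb E\,\rho(T_B^{\,n})=\mathbb E\,\rho(g_n\cdots g_1)<\delta .$$
Also $\mathbb E\,\nu(B)=\delta$. So some choice of $B$ satisfies (2).

### Step 3. Turning $\sigma$ into $d-1$ generators

Take the pair $(T,\sigma)$ from Step 2. Lemma 2(2), applied to $\langle T\rangle$, gives a Borel injection $j:X\times\mathbf N\to X$ such that $J_x=j(\{x\}\times\mathbf N)$ lies in the $T$-orbit of $x$. Let $I$ be a set with $d-1$ elements, countably infinite if $d=\infty$. We first find a Borel partition
$$X=\bigsqcup_{i\in I}\,(A_i\sqcup\sigma A_i)\quad\text{such that each }A_i\text{ and each }\sigma A_i\text{ meets every }J_x.\tag{3}$$

Put $\ell(j(x,n))=n$, and $\ell=0$ off the image of $j$. Let $Z$ be a Borel set containing one point of each pair $\{x,\sigma x\}$, and put
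$$Z_k=\{z\in Z:\ell(z)+\ell(\sigma z)=k\}.$$
Since $\ell$ takes arbitrarily large values on $J_x$, this set meets $Z_k\cup\sigma Z_k$ for infinitely many $k$. Choose independent labels $(i_k,b_k)\in I\times\{0,1\}$ from a fixed distribution of full support, and put
$$A_i=\bigcup_{k:\ i_k=i}\sigma^{b_k}Z_k .$$
The sets $A_i$ and $\sigma A_i$ partition $X$. Fix $x$ and $i$. Each of the infinitely many $k$ above gives an independent chance, bounded away from $0$, of putting a point of $J_x$ in $A_i$. The same holds for $\sigma A_i$. So almost surely $J_x$ meets both sets. By Fubini, some choice of labels gives (3) off a null set.

Sending $x$ to the first point $j(x,n)$ that lies in $A_i$ is a Borel injection $X\to A_i$ preserving $T$-orbits. So is the inclusion $A_i\to X$, and the same applies to $\sigma A_i$. Schröder–Bernstein gives Borel bijections
$$\alpha_i:X\to A_i,\qquad\beta_i:X\to\sigma A_i$$
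that move each point within its $T$-orbit. Define Borel automorphisms of $X$ by
$$S_i=\beta_i^{-1}\,\sigma\,\alpha_i\qquad(i\in I).$$

By (3), each $\sigma$-edge equals $\{\alpha_ix,\sigma\alpha_ix\}$ for exactly one pair $(i,x)$. Move its endpoints, within their $T$-orbits, to $x$ and $S_ix$. The result is the Schreier graph of the $d$ automorphisms $T$ and $S_i$, $i\in I$. By Lemma 1, with $F$ the set of $T$-edges, this graph is good. So these automorphisms define a free action of $\mathbf F_d$ that generates $E$ and has all half-trees unbounded.

Finally, let $X_0$ be the invariant null Borel set discarded along the way. By (H2) the original space is uncountable. It therefore contains uncountably many disjoint Cantor sets, one of which is null. Adding the saturation of that one to $X_0$, we may assume that $X_0$ is uncountable. Then $X_0$ is Borel isomorphic to $\mathbf F_d\times2^{\mathbf N}$, on which $\mathbf F_d$ acts freely by translation. This extends the action to a free Borel action on all of $X$. ∎
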